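\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Learning Approximate Equilibria of First-Price Auctions\\ at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bidders in a first-price auction shade their bids, and the right amount of shading depends on value distributions that are seldom known. We determine how many samples from these distributions are needed to find an $\epsilon$-approximate Bayes--Nash equilibrium. For $n$ bidders with arbitrary independent values in $[0,1]$, the best previous bound was $\tilde O(n/\epsilon^2)$. We prove that $O(\epsilon^{-2}\log\frac{1}{\epsilon\delta})$ samples suffice for success probability $1-\delta$, whatever the number of bidders, and that $\Omega(\epsilon^{-2}\log\frac1\delta)$ are necessary. Up to logarithmic factors, the same rate holds if the bidders' expected regrets must sum to at most $\epsilon$. We construct strategies whose bids are dispersed, so that incentives only have to be checked on a finite grid. The difficulty is that the strategies are fitted to the very samples that are used to check them, and uniform convergence over strategies requires $\Omega(n/\epsilon^2)$ samples. Our main technical contribution is to show that the search for an equilibrium can be replayed so that it uncovers the samples gradually, which makes the estimation error a martingale.
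\end{abstract}

\section{Introduction}

First-price auctions are used to sell land, to award procurement contracts, and to allocate display advertising. Their rules are simple, but bidding in them is not: a bidder's best bid depends on how her opponents bid, and so on their value distributions. The standard prediction of play is a Bayes--Nash equilibrium. Anyone who wants to recommend bids, or to bid on behalf of several clients, would like to find one. What is typically available for this purpose is a limited set of value samples.

Two statistical tasks arise. The first is to \emph{check} a given strategy profile. \citet{BSV19} showed how to estimate from samples the most that any type can gain by deviating from truthful bidding, and \citet{PS24} extended their approach to other profiles. The second task is to \emph{find} a profile that passes the check. \citet{FL20} proved that $\tilde O(n/\epsilon^2)$ samples suffice with $n$ bidders, by estimating utilities under all monotone profiles at once. They also proved that this estimation problem requires $\Omega(n/\epsilon^2)$ samples. Their lower bound does not apply to finding an equilibrium, however. To our knowledge, it has remained open whether that task needs the factor of $n$, and what its sample complexity is.

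\subsection{Our contributions}

We resolve this question. We give an algorithm that draws $O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ value profiles and, with probability $1-\delta$, returns strategies under which no bidder overbids and no type of any bidder can gain more than $\epsilon$ by deviating (Theorem~\ref{thm:main}). The distributions may be asymmetric and may have atoms and gaps. Bids range over a continuum, and ties may be broken in any way. The algorithm performs polynomially many arithmetic operations.

We also prove that $\Omega(\epsilon^{-2}\log\frac1\delta)$ samples are necessary, already for two bidders (Theorem~\ref{thm:lower}). The bounds match up to a constant when $\delta\le\epsilon$, and up to a factor of $\log\frac1\epsilon$ in general. Thus an equilibrium among any number of bidders costs about as many samples as the bias of one coin.

A guarantee of $\epsilon$ per bidder becomes less demanding as $n$ grows. We therefore also bound the \emph{sum} of all bidders' expected regrets, again with no dependence on $n$ (Corollary~\ref{cor:total}). Table~\ref{tab:results} summarizes the results.

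\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Goal & Previous upper bound & Our upper bound & Our lower bound\\
\midrule
Every type has regret $\le\epsilon$ & $\tilde O(n/\epsilon^2)$ & $O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ & $\Omega(\epsilon^{-2}\log\frac1\delta)$\\[2pt]
Total regret $\le\epsilon$ & $\tilde O(n^3/\epsilon^2)$ & $O(\epsilon^{-2}\log^2\frac1\epsilon\,\log\frac1{\epsilon\delta})$ & $\Omega(\epsilon^{-2}\log\frac1\delta)$\\
\bottomrule
\end{tabular}
\caption{Samples needed to find an approximate equilibrium. The previous bounds come from \citet{FL20}, applied with accuracy $\epsilon$ and $\epsilon/n$, respectively.}\label{tab:results}
\end{table}

\paragraph{Key challenges.} The equilibrium condition ranges over a continuum of values and deviations, and utilities jump whenever one bid passes another. Here our argument resembles that of \citet{BSV19}. The jumps depend on a bidder's report and not on her value, so all of her types share them. If the jumps are also \emph{dispersed}, meaning that no short interval contains many of them, then estimates on a finite grid control every type and every deviation. Balcan et al.\ derive dispersion from bounded densities. Since we design the strategies, we can build it in. The equilibrium condition then reduces to the accuracy of one winning probability for each bidder and grid point.

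The second challenge does not arise when one checks a fixed profile. Each of these probabilities depends on a threshold for every opponent, and the thresholds are chosen after seeing the samples. Among $K$ bidders, an unlucky choice produces an error of order $\sqrt{K/N}$ with $N$ samples (Example~\ref{ex:overfit}). We show that our choice is never so unlucky. We guess the highest bid and compute thresholds from the top down. This computation only looks at samples above the current thresholds, and raising the guess can only lower the thresholds. Trying \emph{all} guesses in increasing order therefore uncovers each bidder's samples gradually, and never looks ahead. A single maximal inequality then covers every guess. Overfitting costs only one sample per bidder, so the error is $\tilde O(1/\sqrt N+K/N)$.

Finally, we merge bidders who rarely compete into groups, leaving $K=O(\epsilon^{-1}\log\frac1\epsilon)$ effective bidders. Grouping alone would only bring the uniform convergence bound down to $\tilde O(\epsilon^{-3})$. Together with the $K/N$ term, it gives the optimal rate.

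\subsection{Additional related research}

\paragraph{Learning utilities and equilibria.} The closest work is that of \citet{FL20,FL25}. Their $\tilde O(n/\epsilon^2)$ bound holds for all-pay auctions too, and it recovers the whole set of approximate Bayes--Nash or Bayes correlated equilibria. We find one equilibrium, and we rely on the structure of the first-price auction.

\paragraph{Computing first-price equilibria.} Guessing the highest bid and integrating the first-order conditions downward is the backward-shooting method of \citet{MMRS94}. \citet{Leb99} analyzed the underlying differential equations, including their monotone dependence on the guess, and \citet{WSZ20} developed the method for discrete values. Our Lemma~\ref{lem:monotone} and the first part of Lemma~\ref{lem:grid} are finite-step counterparts of facts from that literature, and we prove them from scratch. \citet{CP23} give an approximation scheme for discrete bids, and \citet{FGHK26} use bisection on a top-down recursion for identically distributed bidders. All of this work takes the distributions as given. What is new here is the use of monotonicity to prove generalization.

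\paragraph{Learning under product distributions.} For revenue maximization, the sample complexity grows linearly with $n$ \citep{GHZ19}. \citet{JKMS24} used a martingale to remove the dependence on $n$ for welfare-maximizing posted prices. In their problem, a dynamic program visits the buyers once in a fixed order. An equilibrium has no such order, since it is a fixed point that depends on all of the data. Our estimator and its martingale come from survival analysis \citep{Aal78}, and our argument is a form of optional sampling along an increasing path \citep{Wal81}.

\section{Preliminaries and notation}

There are $n\ge2$ bidders and one item. Bidder $i$ has a value $\theta_i\in[0,1]$ drawn from an unknown distribution $\phi_i$, independently of the others. A \emph{sample} is an independent draw of $(\theta_1,\dots,\theta_n)$. Bids are nonnegative reals. A highest bidder wins and pays her bid, with ties broken by an arbitrary, possibly randomized, rule that depends on the bids.

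A strategy $\beta_i(\theta_i,r_i)$ maps a value and a private uniform seed $r_i\in[0,1]$ to a bid. Given a profile, let $Q_i(b)$ be the probability that bidder $i$ wins with bid $b$. Her \emph{regret} is
\[
\reg_i(\theta,r)=\sup_{b\ge0}\,(\theta-b)Q_i(b)-\big(\theta-\beta_i(\theta,r)\big)\,Q_i\big(\beta_i(\theta,r)\big).
\]

\begin{definition}
A profile is \emph{non-overbidding} if $\beta_i(\theta,r)\le\theta$ always. A non-overbidding profile is an \emph{ex-interim $\epsilon$-equilibrium} if $\reg_i(\theta,r)\le\epsilon$ for all $i\in[n]$ and $\theta,r\in[0,1]$. The \emph{total regret} of a profile is $\sum_i\E[\reg_i(\theta_i,r_i)]$.
\end{definition}

The restriction to non-overbidding profiles is standard \citep{CP23,FGHK26}, and it matters. Without it, ``everyone bids $1$'' would have regret at most $1/n$ under uniform tie-breaking. We write $y^+=\max\{y,0\}$. Throughout, $\delta\in(0,1/2]$, and $\eta\le1/10$ is an accuracy parameter whose reciprocal is an integer.

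\section{Learning approximate ex-interim equilibria}

In Section~\ref{sec:grid}, we solve the problem for a moderate number of bidders with continuous distributions. In Section~\ref{sec:groups}, we reduce the general problem to that case. Section~\ref{sec:lower} contains the lower bound.

\subsection{Equilibrium guarantees via a finite grid}\label{sec:grid}

In this section there are $K\ge2$ bidders. Their types $x_j\in[-2,1]$ are independent, with continuous distribution functions $F_j$, and we have $N$ samples of each. We allow negative types and bids because we will later shift the origin.

\subsubsection{Constructing the strategies}

We estimate $-\ln F_j(x)$, which we call the \emph{depth} of type $x$. Sort bidder $j$'s samples as $x_{j,1}>\dots>x_{j,N}$; they are distinct almost surely. For $x\le1$ and $s\ge0$, define
\[
\hat A_j(x)=\frac{1-x}{N}+\sum_{r:\,x_{j,r}>x}\frac1{N-r+1},
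\qquad
V_j(s)=\min\{x\le1:\hat A_j(x)\le s\}.
\]
The sum is the Nelson--Aalen estimator. The linear term makes $\hat A_j$ decrease at rate at least $1/N$. Hence $V_j$ is nonincreasing and $N$-Lipschitz, with $V_j(0)=1$. Moreover,
\begin{equation}\label{eq:inverse}
V_j(s)>c\iff \hat A_j(c)>s .
\end{equation}

To motivate the construction, let $e^{-s_j(b)}$ be the probability that bidder $j$ bids at most $b$. If bid $b$ is optimal for bidder $i$ with type $\tau_i$, then her first-order condition is $-\sum_{j\ne i}s_j'(b)=1/(\tau_i-b)$. We solve a discretization of these equations.

Let $h=\eta^2/(2N)$ and $M=1/h$. Given a guess $\bar b\in[0,1]$ for the highest bid, define the grid $b_k=\min\{kh,\bar b\}$ for $0\le k\le M$, with step lengths $h_k=b_k-b_{k-1}\in[0,h]$. Starting from $s_j^M=0$ and decreasing $k$, set
\begin{equation}\label{eq:recursion}
\begin{gathered}
\tau_j^k=V_j(s_j^k),\qquad
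\mu_j^k=\frac1{\max\{\tau_j^k-b_k,\ \eta\}},\qquad
\lambda^k=\frac1{K-1}\sum_{j=1}^K\mu_j^k,\\
s_j^{k-1}=s_j^k+h_k\,(\lambda^k-\mu_j^k)^+ .
\end{gathered}
\end{equation}
All of these quantities depend on $\bar b$. The smallest profit margin is $\Gamma(\bar b)=\min_{j,k}(\tau_j^k-b_k)$. We search over the finite set $\cB=\{0,\,4^{-M},\,2\cdot4^{-M},\dots,1\}$.

\begin{lemma}\label{lem:monotone}
Each $s_j^k$ is nonincreasing in $k$ and nondecreasing in $\bar b$. Moreover, $2M$ steps of bisection find a positive $\bar b\in\cB$ with $\eta\le\Gamma(\bar b)\le2\eta$.
\end{lemma}

\begin{proof}[Proof sketch]
The steps are short enough that each update in \eqref{eq:recursion} preserves the coordinatewise order and at most doubles distances. The full proof is in Appendix~\ref{app:grid}.
\end{proof}

Algorithm~\ref{alg:grid} turns the thresholds $\tau_j^k$ into strategies. One bidder receives special treatment at the bottom of the grid, because she may have valuable types left there and must not tie.

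\begin{algorithm}[t]
\caption{Strategies on a grid}\label{alg:grid}
\begin{algorithmic}[1]
\Require $N$ samples from each of $F_1,\dots,F_K$, and an accuracy parameter $\eta$.
\State Find $\bar b\in\cB$ with $\eta\le\Gamma(\bar b)\le2\eta$ by bisection.
\State Let $k_0$ be a level at which the minimum defining $\Gamma(\bar b)$ is attained. Let $i^*$ maximize $\tau_j^{k_0}$ over $j$.
\Ensure The strategies
$\displaystyle
\sigma_j(x)=\begin{cases}
b_k&\text{if }\tau_j^{k-1}<x\le\tau_j^k\text{ for some }k\ge1,\\
\min\{x,b_1/2\}&\text{if }x\le\tau_j^0\text{ and }j=i^*,\\
\min\{x,0\}&\text{if }x\le\tau_j^0\text{ and }j\ne i^*.
\end{cases}$
\end{algorithmic}
\end{algorithm}

\subsubsection{Dispersion and best responses}

The true and estimated probabilities that all of bidder $i$'s opponents lie below their level-$k$ thresholds are
\[
W_i^k=\prod_{j\ne i}F_j(\tau_j^k),\qquad \hat W_i^k=\exp\Big(-\sum_{j\ne i}s_j^k\Big).
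\]
Neither depends on her own type. Her estimated utility from bidding $b_k$ with type $x$ is $U_i^k(x)=(x-b_k)\hat W_i^k$. The next lemma is deterministic.

\begin{lemma}\label{lem:grid}
If $\Gamma(\bar b)\ge\eta$, then the following hold for every bidder $i$ and level $k$.
\begin{enumerate}
\item $\lambda^k\ge\mu_i^k$.
\item \emph{(Dispersion.)} If $k\ge1$, then $0\le\hat W_i^k-\hat W_i^{k-1}\le\eta$.
\item \emph{(Best responses.)} If $x\le\tau_i^k$, and either $k=0$ or $x\ge\tau_i^{k-1}$, then $U_i^l(x)\le U_i^k(x)+\eta$ for every level $l$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
The first part is an invariant of the recursion. It implies that $\ln\hat W_i$ changes by exactly $h_k\mu_i^k\le h/\eta$ in step $k$. This gives dispersion, and it shows that the type who is indifferent between $b_{k-1}$ and $b_k$ is within $h$ of $\tau_i^k$. The full proof is in Appendix~\ref{app:grid}.
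\end{proof}

\subsubsection{Generalization via a martingale}

It remains to compare $\hat W_i^k$ with $W_i^k$. For arbitrary data-dependent thresholds, they need not be close.

\begin{example}\label{ex:overfit}
Suppose that each of $K$ bidders has a high value with probability $1/K$, and that $N\gg K$. Each of these probabilities is estimated with an error of order $1/\sqrt{KN}$. Consider a profile in which the high types who bid above $b$ are exactly those that are overrepresented in the samples. About $K/2$ errors of the same sign then add up, and the probability of winning with bid $b$ is misjudged by order $\sqrt{K/N}$.
\end{example}

The thresholds produced by \eqref{eq:recursion} behave much better.

\begin{lemma}\label{lem:generalization}
There is an absolute constant $C$ such that if
\begin{equation}\label{eq:N}
N\ge C\left(\frac K\eta+\frac1{\eta^2}\ln\frac1{\eta\delta}\right),
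\end{equation}
then with probability at least $1-\delta$, we have $|W_i^k-\hat W_i^k|\le\eta$ for all bidders $i$, levels $k$, and guesses $\bar b\in\cB$.
\end{lemma}

\begin{proof}[Proof sketch]
Fix $i$ and $k$. Cut each opponent's type space into thin cells of equal depth. Run the recursion down to level $k$ for each guess in increasing order, opening a cell only when its contents are needed. Estimated depth minus true depth, summed over the opened cells, is essentially a martingale. By Lemma~\ref{lem:monotone}, when a guess has been processed, the opened cells are exactly those down to its thresholds, so earlier guesses have left no trace. Only the last cell of each opponent is partly used, which accounts for the term $K/\eta$. The full proof is in Appendix~\ref{app:grid}.
\end{proof}

We now pass from the grid to all types and all deviations. The probability of winning with bid $b$ lies between
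\[
\underline W_i(b)=\Pr[\sigma_j(x_j)<b\ \ \forall j\ne i]
\qquad\text{and}\qquad
\overline W_i(b)=\Pr[\sigma_j(x_j)\le b\ \ \forall j\ne i].
\]

\begin{theorem}\label{thm:grid}
Algorithm~\ref{alg:grid} returns nondecreasing functions with $\min\{x,0\}\le\sigma_j(x)\le x$. If \eqref{eq:N} holds, then with probability at least $1-\delta$, for all bidders $i$, types $x\le1$, and bids $b\ge0$,
\begin{equation}\label{eq:guarantee}
(x-b)^+\,\overline W_i(b)\ \le\ \mathbf 1_{\{\sigma_i(x)>0\}}\,\big(x-\sigma_i(x)\big)\,\underline W_i\big(\sigma_i(x)\big)+6\eta .
\end{equation}
\end{theorem}

\begin{proof}[Proof sketch]
Rounding a deviation down to the grid can only help it, and dispersion bounds the loss from ties. Lemmas~\ref{lem:grid} and~\ref{lem:generalization} therefore handle all types above $\tau_i^0$, as well as the remaining types of bidder $i^*$. Since $\Gamma(\bar b)\le2\eta$, the remaining types of the other bidders have almost nothing to gain from any bid. The full proof is in Appendix~\ref{app:grid}.
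\end{proof}

\subsection{Removing the dependence on the number of bidders}\label{sec:groups}

We return to $n$ bidders with arbitrary distributions. Let $\gamma=\eta/n$ and define the \emph{perturbed value} $w_i=\theta_i-\gamma r_i$, whose distribution is continuous. We obtain samples of $w_i$ by drawing the seeds ourselves. Algorithm~\ref{alg:main} picks a cutoff $\rho$ below which a bid almost never wins. It then forms groups, each of which acts as one bidder.

\begin{algorithm}[t]
\caption{Learning an equilibrium}\label{alg:main}
\begin{algorithmic}[1]
\Require Three independent batches of $N$ samples of $(w_1,\dots,w_n)$.
\State In the first batch, record the second-highest coordinate of each sample. Let $\rho_0$ be the $\lceil\eta N\rceil$-th smallest of these numbers, and let $\rho=\max\{\rho_0,0\}$.
\State For $I\subseteq[n]$, let $\hat p(I)$ be the fraction of the second batch with $\max_{i\in I}w_i>\rho$. Set $a\gets1$.
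\While{$a\le n$}
\State If $\hat p(\{a,\dots,n\})<\eta$, form the group $\{a,\dots,n\}$ and leave the loop.
\State Let $e\ge a$ be the smallest index with $\hat p(\{a,\dots,e\})\ge\eta$.
\State Form the group $\{e\}$ and, if it is nonempty, the group $\{a,\dots,e-1\}$. Set $a\gets e+1$.
\EndWhile
\State If there is only one group, split it into two nonempty groups.
\State Run Algorithm~\ref{alg:grid} on the third batch, treating group $I$ as a bidder with type $x_I=\max_{i\in I}w_i-\rho$.
\Ensure Bidder $i\in I$ bids $\max\{0,\ \rho+\sigma_I(w_i-\rho)\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:groups}
Let $L=8\ln(2/\eta)$. With probability at least $1-(4L/\eta+4)e^{-\eta N/6}$, all of the following hold.
\begin{enumerate}
\item If $\rho>0$, then $\Pr[\text{at most one bidder has }w_i>\rho]\le2\eta$.
\item $\sum_i\Pr[w_i>\rho]\le L$.
\item Every group $I$ with more than one member has $\Pr[\max_{i\in I}w_i>\rho]\le2\eta$.
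\item There are at most $4L/\eta+2$ groups.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
Each round of the loop depends on bidders that no earlier round has examined, so Chernoff bounds apply without a union bound over bidders. The full proof is in Appendix~\ref{app:groups}.
\end{proof}

Theorem~\ref{thm:grid} and Lemma~\ref{lem:groups} yield our main result.

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1/2]$ and $\eta=1/\lceil10/\epsilon\rceil$. For every $n\ge2$ and all $\phi_1,\dots,\phi_n$, Algorithm~\ref{alg:main} with $N=O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ returns, with probability at least $1-\delta$, an ex-interim $\epsilon$-equilibrium whose total regret is $O(\epsilon\log\frac1\epsilon)$. It performs $\mathrm{poly}(n,1/\epsilon,\log\frac1\delta)$ arithmetic operations and comparisons.
\end{theorem}

\begin{proof}[Proof sketch]
A bidder faces the same competition as her group, except when a groupmate exceeds the cutoff. For the total regret, only $L$ bidders are above the cutoff in expectation, and a bidder below it can profit only when she has the highest value of all. The full proof is in Appendix~\ref{app:groups}.
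\end{proof}

If the distributions are atomless, the proof also works with $\gamma=0$, and the strategies are then pure and monotone. Rescaling $\epsilon$ in Theorem~\ref{thm:main} gives the following corollary.

\begin{corollary}\label{cor:total}
With $O(\epsilon^{-2}\log^2\frac1\epsilon\,\log\frac1{\epsilon\delta})$ samples, one can find with probability at least $1-\delta$ an ex-interim $\epsilon$-equilibrium whose total regret is at most $\epsilon$.
\end{corollary}

\subsection{Lower bound}\label{sec:lower}

Our lower bound concerns a goal that is weaker than both goals in Table~\ref{tab:results}.

\begin{theorem}\label{thm:lower}
Fix $n\ge2$, any tie-breaking rule, $\epsilon\le10^{-6}$, and $\delta\le1/8$. Suppose that for all $\phi_1,\dots,\phi_n$, an algorithm using $N$ samples returns with probability at least $1-\delta$ a non-overbidding profile with $\E[\reg_i(\theta_i,r_i)]\le\epsilon$ for every $i$. Then $N=\Omega(\epsilon^{-2}\log\frac1\delta)$.
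\end{theorem}

\begin{proof}[Proof sketch]
Let two bidders have value $1$ with probability $p$ and value $0$ otherwise. Utilities are affine in $p$. If one profile worked for two values of $p$ that differ by a large multiple of $\epsilon$, then each bidder's bid at value $1$ would be nearly deterministic, and one of the two would gain by outbidding the other. So the algorithm must distinguish two coins. The full proof is in Appendix~\ref{app:lower}.
\end{proof}

\section{Conclusion}

We showed that the sample complexity of finding an approximate equilibrium of a first-price auction with independent values is $\tilde\Theta(\epsilon^{-2})$, for any number of bidders. Dispersion reduced the problem to finitely many winning probabilities, and monotonicity let us estimate them with the same samples that selected the strategies.

At constant $\delta$, a factor of $\log\frac1\epsilon$ separates our bounds. It also remains open whether the same rate holds for all-pay and multi-item auctions, where we do not know of a monotone top-down construction.

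\begin{thebibliography}{99}
\bibitem[Aalen(1978)]{Aal78} O.~Aalen. Nonparametric inference for a family of counting processes. \emph{Annals of Statistics}, 6(4), 1978.
\bibitem[Balcan et~al.(2019)]{BSV19} M.-F. Balcan, T.~Sandholm, and E.~Vitercik. Estimating approximate incentive compatibility. In \emph{EC}, 2019. arXiv:1902.09413.
\bibitem[Bretagnolle and Huber(1979)]{BH79} J.~Bretagnolle and C.~Huber. Estimation des densit\'es: risque minimax. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 47, 1979.
\bibitem[Chen and Peng(2023)]{CP23} X.~Chen and B.~Peng. Complexity of equilibria in first-price auctions under general tie-breaking rules. In \emph{STOC}, 2023.
\bibitem[Filos-Ratsikas et~al.(2026)]{FGHK26} A.~Filos-Ratsikas, Y.~Giannakopoulos, A.~Hollender, and C.~Kokkalis. Efficient equilibrium computation in symmetric first-price auctions. arXiv:2603.24317, 2026.
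\bibitem[Fu and Lin(2020)]{FL20} H.~Fu and T.~Lin. Learning utilities and equilibria in non-truthful auctions. In \emph{NeurIPS}, 2020. arXiv:2007.01722.
\bibitem[Fu and Lin(2025)]{FL25} H.~Fu and T.~Lin. Learning to coordinate bidders in non-truthful auctions. arXiv:2507.02801, 2025.
\bibitem[Guo et~al.(2019)]{GHZ19} C.~Guo, Z.~Huang, and X.~Zhang. Settling the sample complexity of single-parameter revenue maximization. In \emph{STOC}, 2019.
\bibitem[Jin et~al.(2024)]{JKMS24} B.~Jin, T.~Kesselheim, W.~Ma, and S.~Singla. Sample complexity of posted pricing for a single item. arXiv:2406.00819, 2024.
\bibitem[Lebrun(1999)]{Leb99} B.~Lebrun. First price auctions in the asymmetric $N$ bidder case. \emph{International Economic Review}, 40(1), 1999.
\bibitem[Marshall et~al.(1994)]{MMRS94} R.~Marshall, M.~Meurer, J.-F. Richard, and W.~Stromquist. Numerical analysis of asymmetric first price auctions. \emph{Games and Economic Behavior}, 7(2), 1994.
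\bibitem[Pieroth and Sandholm(2024)]{PS24} F.~Pieroth and T.~Sandholm. Verifying approximate equilibrium in auctions. arXiv:2408.11445, 2024.
\bibitem[Walsh(1981)]{Wal81} J.~Walsh. Optional increasing paths. In \emph{Processus Al\'eatoires \`a Deux Indices}, Lecture Notes in Mathematics 863, 1981.
\bibitem[Wang et~al.(2020)]{WSZ20} Z.~Wang, W.~Shen, and S.~Zuo. Bayesian Nash equilibrium in first-price auction with discrete value distributions. In \emph{AAMAS}, 2020. arXiv:1906.09403.
\end{thebibliography}

\appendix

\section{Helpful lemmas}

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be a sum of independent indicators with mean $\nu$. Then $\Pr[X\le\nu/2]\le e^{-\nu/8}$, and $\Pr[X\ge2\nu']\le e^{-\nu'/3}$ for every $\nu'\ge\nu$.
\end{lemma}

\begin{lemma}[Ville's inequality]\label{lem:ville}
If $(X_t)$ is a nonnegative supermartingale with $X_0=1$, then $\Pr[\exists t:X_t\ge y]\le1/y$ for every $y>0$.
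\end{lemma}

\begin{lemma}[\citet{BH79}]\label{lem:bh}
For distributions $P,P'$ and any event $E$, we have $P(E)+P'(E^c)\ge\frac12\exp(-\mathrm{KL}(P\,\|\,P'))$.
\end{lemma}

\section{Proofs about the grid (Section~\ref{sec:grid})}\label{app:grid}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
Monotonicity in $k$ is immediate from \eqref{eq:recursion}. The quantity $\mu_j^k$ is nondecreasing and $(N/\eta^2)$-Lipschitz in $s_j^k$, and it is $(1/\eta^2)$-Lipschitz in $b_k$. The update can be written as
\[
s_j^{k-1}=\max\Big\{s_j^k,\ \ s_j^k-h_k\frac{K-2}{K-1}\,\mu_j^k+\frac{h_k}{K-1}\sum_{l\ne j}\mu_l^k\Big\}.
\]
Since $h_kN/\eta^2\le1/2$, the right-hand side is nondecreasing in every coordinate of $s^k$.

Let $\bar b\le\bar b'$, and assume inductively that $s^k(\bar b)\le s^k(\bar b')$. If $\bar b\ge kh$, then both guesses use the same update at level $k$, so the order is preserved. If $\bar b<kh$, then all earlier steps for $\bar b$ have length zero, so $s^k(\bar b)=0$. Applied to the zero vector, the update returns
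\[
\frac{h_k}{(K-1)\max\{1-b_k,\eta\}}
\]
in every coordinate. This is nondecreasing in the guess, because $h_k$ and $b_k$ are. Hence $s^{k-1}(\bar b)$ is at most the update for $\bar b'$ applied to zero, which is at most $s^{k-1}(\bar b')$.

For the second claim, let $d=|\bar b-\bar b'|$ and $d_k=\|s^k(\bar b)-s^k(\bar b')\|_\infty$. The rate $(\lambda^k-\mu_j^k)^+$ is at most $1/\eta$, and it differs between the two guesses by at most $2(Nd_k+d)/\eta^2$. The step length $h_k$ differs by at most $d$. Therefore
\[
d_{k-1}\le d_k+\frac{2h(Nd_k+d)}{\eta^2}+\frac d\eta\le2d_k+\frac{2d}\eta,
\]
so $d_k\le2^{M+1}d/\eta$ for all $k$. It follows that $\Gamma$ is Lipschitz with constant $4N2^M/\eta$. Between neighbors in $\cB$, it changes by at most $4N2^{-M}/\eta=2M2^{-M}\eta\le\eta$.

We have $\Gamma(0)=1$ and $\Gamma(1)\le\tau_j^M-b_M=0$. Bisection thus finds neighbors $\bar b<\bar b'$ in $\cB$ with $\Gamma(\bar b)\ge\eta>\Gamma(\bar b')$. Then $\Gamma(\bar b)\le2\eta<1$, and in particular $\bar b>0$.
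\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
By assumption, the margins $g_j^k=\tau_j^k-b_k$ are at least $\eta$, so $\mu_j^k=1/g_j^k$.

\paragraph{Part 1.} At level $M$, all $\mu_j^M$ are equal, and the claim holds. Suppose it holds at level $k$. Write $g=1/\lambda^k$, so that $\eta/2\le g\le g_j^k$ for all $j$. Since $V_j$ is $N$-Lipschitz,
\[
0\le\tau_j^k-\tau_j^{k-1}\le Nh_k\,\frac{g_j^k-g}{g\,g_j^k}\le\frac{2Nh}{\eta^2}\,(g_j^k-g)=g_j^k-g .
\]
Thus $g+h_k\le g_j^{k-1}\le g_j^k+h_k$. Using the upper bound, and then $g_j^k\ge g$,
\[
(K-1)\lambda^{k-1}\ge\sum_j\frac1{g_j^k+h_k}\ge\frac g{g+h_k}\sum_j\frac1{g_j^k}=\frac{K-1}{g+h_k}.
\]
Together with the lower bound, this gives $\lambda^{k-1}\ge1/(g+h_k)\ge\mu_j^{k-1}$.

\paragraph{Part 2.} By Part 1, the positive parts in \eqref{eq:recursion} can be dropped. Since $\sum_{j\ne i}(\lambda^k-\mu_j^k)=\mu_i^k$,
\begin{equation}\label{eq:ratio}
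\hat W_i^k=\hat W_i^{k-1}\exp(h_k/g_i^k).
\end{equation}
Hence $\Delta_k:=\hat W_i^k-\hat W_i^{k-1}=\hat W_i^k\,(1-e^{-h_k/g_i^k})$ lies between $0$ and $h/\eta\le\eta$.

\paragraph{Part 3.} We first show that for each $m\ge1$, there is $\tilde\tau^m\in[\tau_i^m-h,\tau_i^m]$ such that
\begin{equation}\label{eq:difference}
U_i^m(x)-U_i^{m-1}(x)=(x-\tilde\tau^m)\,\Delta_m\qquad\text{for all }x.
\end{equation}
If $h_m=0$, both sides vanish. Otherwise, the left-hand side equals $(x-b_m)\Delta_m-h_m\hat W_i^{m-1}$. Let $y=h_m/g_i^m$. By \eqref{eq:ratio}, $h_m\hat W_i^{m-1}=\tilde g\,\Delta_m$, where $\tilde g=g_i^m\,y/(e^y-1)$. Since $1-y/2\le y/(e^y-1)\le1$, we have $g_i^m-h\le\tilde g\le g_i^m$. So we may take $\tilde\tau^m=b_m+\tilde g$.

Now sum \eqref{eq:difference}, recalling that the thresholds $\tau_i^m$ are nondecreasing in $m$. If $l>k$, then every $m\in(k,l]$ has $x-\tilde\tau^m\le h$, so $U_i^l(x)-U_i^k(x)\le h\le\eta$. If $l<k$, then $x\ge\tau_i^{k-1}>0$. The terms with $l<m<k$ are therefore nonnegative, and the term with $m=k$ is at least $-\Delta_k\ge-\eta$. So $U_i^k(x)-U_i^l(x)\ge-\eta$.
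\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generalization}]
Let $m_0=\lceil\ln(2/\eta)\rceil$, so that $2/\eta\le e^{m_0}\le2e/\eta$. Let $\Lambda=\ln\big(6K(M+1)m_0/\delta\big)$. Under \eqref{eq:N} we have $K\le N$, and hence $\Lambda=O(\ln\frac N{\eta\delta})$. For $C$ large enough, it follows that
\begin{equation}\label{eq:Nexplicit}
N\ge100K/\eta\qquad\text{and}\qquad N\ge1600\Lambda/\eta^2 .
\end{equation}
For $m\in[m_0]$, put $R_m=Ne^{-m}/2$. Then $R_m\ge N\eta/(4e)\ge4\Lambda$.

\paragraph{Cells.} Let $\xi=1/J$, where the integer $J$ is so large that $(K+m_0)\xi\le\eta/50$ and $KN^2\xi\le\delta/2$. For each bidder $j$, set $c_{j,0}=1$ and choose points $c_{j,t}\in(-2,1)$ with $F_j(c_{j,t})=e^{-t\xi}$ for $1\le t\le m_0J$. Her $t$-th \emph{cell} is $(c_{j,t},c_{j,t-1}]$. The cells are used only in the analysis. Consider the following events.
\begin{itemize}
\item[(E1)] No cell contains two samples of its bidder.
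\item[(E2)] For all $j$ and $m\in[m_0]$, at least $R_m$ samples of bidder $j$ are at most $c_{j,mJ}$.
\end{itemize}
Each cell has probability at most $\xi$, so (E1) fails with probability at most $KN^2\xi\le\delta/2$. By Lemma~\ref{lem:chernoff}, (E2) fails with probability at most $Km_0e^{-\Lambda}$.

\paragraph{Replaying the search.} Fix $i$ and $k$. Reveal all of bidder $i$'s samples. The other bidders' cells start out closed, and \emph{opening} a cell reveals the samples inside it. Each bidder's cells are opened in order, and $t_j$ denotes the number opened so far for bidder $j$.

Go through the guesses $\bar b\in\cB$ in increasing order. For each one, run \eqref{eq:recursion} until the level-$k$ thresholds have been computed. Whenever a value $V_j(s)$ with $j\ne i$ is needed, open further cells of bidder $j$ until $\hat A_j(c_{j,t_j})>s$. This test depends only on revealed samples. Once it succeeds, \eqref{eq:inverse} shows that the revealed samples determine $V_j(s)$. Abort if the procedure asks for more than $m_0J$ openings in total.

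By Lemma~\ref{lem:monotone}, every argument $s$ used for bidder $j$ while processing guesses up to $\bar b$ satisfies $s\le s_j^k(\bar b)$. A cell is opened only when the test fails. Hence, at all times until $\bar b$ has been processed, every $j\ne i$ with $t_j\ge1$ satisfies
\begin{equation}\label{eq:before}
\hat A_j(c_{j,t_j-1})\le s_j^k(\bar b),\qquad\text{that is,}\qquad\tau_j^k(\bar b)\le c_{j,t_j-1}.
\end{equation}
At the moment when $\bar b$ has just been processed, every $j\ne i$ has $t_j\ge1$, and in addition
\begin{equation}\label{eq:after}
s_j^k(\bar b)<\hat A_j(c_{j,t_j}),\qquad\text{that is,}\qquad\tau_j^k(\bar b)>c_{j,t_j}.
\end{equation}

\paragraph{The martingale.} When a cell is opened, let $R$ be the number of its bidder's samples that were still hidden, and let $D$ be the number found in the cell. The choice of cell is determined by what has been revealed. Given that information, the $R$ hidden samples are independent draws from the bidder's distribution, conditioned on being at most the top of the cell. So $D$ is binomial with parameters $R$ and $p=1-e^{-\xi}$. For $|\vartheta|\le R$, the inequality $e^y\le1+y+y^2$ on $[-1,1]$ gives
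\[
\E\big[e^{\vartheta D/R}\mid\text{past}\big]\le\exp\big(Rp\,(e^{\vartheta/R}-1)\big)\le\exp\big(p\vartheta+p\vartheta^2/R\big).
\]
Let $Z_t$ be the sum of $D/R$ over the first $t$ openings. Fix $m\in[m_0]$ and $\vartheta=\pm\sqrt{\Lambda R_m/m}$, so that $|\vartheta|\le R_m$. Then
\[
\exp\big(\vartheta(Z_t-tp)-\vartheta^2tp/R_m\big),
\]
stopped before the first opening with $R<R_m$, is a supermartingale. On (E2), no such opening occurs among the first $mJ$. For $t\le mJ$ we have $tp\le m$, and so $\vartheta^2tp/R_m\le\Lambda$. Apply Lemma~\ref{lem:ville} with $y=e^\Lambda$ for both signs. Outside an event of probability $2e^{-\Lambda}$, (E2) implies that at every time $t\le mJ$ reached by the procedure,
\begin{equation}\label{eq:martingale}
|Z_t-tp|\le2\sqrt{m\Lambda/R_m}=e^m\sqrt{8me^{-m}}\sqrt{\Lambda/N}\le e^m\eta/20 .
\end{equation}
The last step uses $me^{-m}\le1/e$ and \eqref{eq:Nexplicit}.

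Take a union bound over $i$, $k$, and $m$. No union bound over $\cB$ is needed. The events (E1), (E2), and \eqref{eq:martingale} all hold with probability at least $1-\delta/2-3K(M+1)m_0e^{-\Lambda}=1-\delta$. We assume this from now on.

\paragraph{Comparing depths.} Fix $\bar b\in\cB$, and let $z=-\ln W_i^k$ and $\hat z=-\ln\hat W_i^k$. Consider the moment when $\bar b$ has just been processed, or the moment of abortion if that comes first. Let $t=\sum_{j\ne i}t_j$ at this moment, and let $m=\lceil t\xi\rceil\in[m_0]$.

Let $Z^{(j)}$ be bidder $j$'s contribution to $Z_t$. By (E1), $Z^{(j)}$ is exactly the sum in the definition of $\hat A_j(c_{j,t_j})$. By (E1) and (E2), her last opened cell contributes at most $1/R_m$ to it. So for $t_j\ge1$,
\[
Z^{(j)}-1/R_m\le\hat A_j(c_{j,t_j-1})
\qquad\text{and}\qquad
\hat A_j(c_{j,t_j})\le Z^{(j)}+3/N\le Z^{(j)}+1/R_m .
\]
We also have $K/R_m\le e^m\eta/50$ by \eqref{eq:Nexplicit}, and $|tp-t\xi|\le m_0\xi$. Set $E=e^m\eta/10$, which is less than $0.55$. There are two cases.

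\emph{Case 1: $\bar b$ was processed.} By \eqref{eq:before} and \eqref{eq:after}, $|z-t\xi|\le K\xi$ and $|\hat z-Z_t|\le K/R_m$. With \eqref{eq:martingale}, this gives
\[
|z-t\xi|+|\hat z-t\xi|\le(K+m_0)\xi+e^m\eta/50+e^m\eta/20\le E .
\]
Since $t\xi>m-1$, both $z$ and $\hat z$ are at least $m-1.55$. Therefore $|e^{-z}-e^{-\hat z}|\le e^{1.55-m}E\le\eta$.

\emph{Case 2: the procedure aborted first.} Then $t\xi=m=m_0$. By \eqref{eq:before}, $z\ge m_0-K\xi$ and $\hat z\ge Z_t-K/R_m$. So both $z$ and $\hat z$ are at least $m_0-E$. Thus $e^{-z}$ and $e^{-\hat z}$ both lie between $0$ and $e^{0.55}\eta/2\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
We have $\tau_j^0\ge\eta$, $\tau_j^M=1$, and $b_1>0$. If $x>\tau_j^{k-1}$, then $x>b_{k-1}+\eta\ge b_k$. The stated properties of $\sigma_j$ follow. Now assume the conclusion of Lemma~\ref{lem:generalization}, and fix $i$, $x\le1$, and $b\ge0$.

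Let $l$ be the largest level with $b_l\le b$. An opponent with $x_j>\tau_j^l$ bids more than $b$, so $\overline W_i(b)\le W_i^l\le\hat W_i^l+\eta$. Hence
\begin{equation}\label{eq:deviation}
(x-b)^+\,\overline W_i(b)\le U_i^l(x)^++\eta .
\end{equation}

\paragraph{Case 1: $\tau_i^{k-1}<x\le\tau_i^k$ for some $k\ge1$.} This interval is nonempty, so $b_k>b_{k-1}$. Every opponent with $x_j\le\tau_j^{k-1}$ therefore bids less than $b_k$. By dispersion,
\[
\underline W_i(b_k)\ge W_i^{k-1}\ge\hat W_i^{k-1}-\eta\ge\hat W_i^k-2\eta .
\]
So the first term on the right of \eqref{eq:guarantee} is at least $U_i^k(x)-2\eta$. By \eqref{eq:deviation} and Part 3 of Lemma~\ref{lem:grid}, the left-hand side is at most $U_i^k(x)+2\eta$.

\paragraph{Case 2: $x\le\tau_i^0$ and $i=i^*$.} If $x<b_1/2$, the left-hand side of \eqref{eq:guarantee} is at most $h\le\eta$. Otherwise, she bids $b_1/2>0$, while every opponent with $x_j\le\tau_j^0$ bids at most $0$. So $\underline W_i(b_1/2)\ge\hat W_i^0-\eta$, and the first term on the right is at least $U_i^0(x)-h-\eta$. As in Case 1, the left-hand side is at most $U_i^0(x)+2\eta$.

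\paragraph{Case 3: $x\le\tau_i^0$ and $i\ne i^*$.} At level $k_0$, some bidder has margin at most $2\eta$. By Part 1 of Lemma~\ref{lem:grid}, $\lambda^{k_0}\ge1/(2\eta)$. The numbers $\lambda^{k_0}-\mu_j^{k_0}$ are nonnegative and sum to $\lambda^{k_0}$, so at most one of them exceeds $\lambda^{k_0}/2$. The largest belongs to $i^*$. Thus $\mu_i^{k_0}\ge1/(4\eta)$, which means that $\tau_i^{k_0}-b_{k_0}\le4\eta$. Since $x\le\tau_i^{k_0}$, Part 3 of Lemma~\ref{lem:grid} gives
\[
U_i^l(x)\le U_i^l(\tau_i^{k_0})\le U_i^{k_0}(\tau_i^{k_0})+\eta\le5\eta .
\]
By \eqref{eq:deviation}, the left-hand side of \eqref{eq:guarantee} is at most $6\eta$.
\end{proof}

\section{Proofs about many bidders (Section~\ref{sec:groups})}\label{app:groups}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
Let $Y$ be the second-highest perturbed value. Its distribution is continuous, so there are points $y_-,y_+$ with $\Pr[Y\le y_-]=\eta/2$ and $\Pr[Y\le y_+]=2\eta$. By Lemma~\ref{lem:chernoff}, except with probability $2e^{-\eta N/6}$, fewer than $\eta N$ of the recorded numbers are at most $y_-$, and at least $\eta N$ are at most $y_+$. Then $y_-<\rho_0\le y_+$, which proves Part 1.

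Let $X$ count the bidders with $w_i>\rho$, and let $\nu=\E[X]$. We have $\Pr[X\le1]=\Pr[Y\le\rho]\ge\eta/2$. If $\nu\ge2$, Lemma~\ref{lem:chernoff} gives $\eta/2\le e^{-\nu/8}$. So $\nu\le L$ in any case, which proves Part 2.

Condition on such a $\rho$, and let $p(a,e)=\Pr[\max_{a\le i\le e}w_i>\rho]$. Call a round of the loop \emph{good} if either it selects an index $e$ with $p(a,e)\ge\eta/2$ and $p(a,e-1)\le2\eta$, or it leaves the loop and $p(a,n)\le2\eta$.

The event that a given round starts at $a$ depends only on the second-batch samples of bidders before $a$. So it is independent of the samples of bidders $a,\dots,n$. Let $e^-$ be the largest index with $p(a,e^-)<\eta/2$, and let $e^+$ be the smallest index with $p(a,e^+)>2\eta$, ignoring either one if it does not exist. By Lemma~\ref{lem:chernoff}, except with probability $2e^{-\eta N/6}$,
\[
\hat p(\{a,\dots,e^-\})<\eta\le\hat p(\{a,\dots,e^+\}).
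\]
Since $p$ and $\hat p$ are monotone in the right endpoint, the round is then good.

The intervals $\{a,\dots,e\}$ of different rounds are disjoint, so by Part 2, at most $2L/\eta$ good rounds select an index. A union bound over the first $\lfloor2L/\eta\rfloor+1$ rounds shows that, with the stated probability, all rounds are good. Parts 3 and 4 follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=C'\eta^{-2}\ln\frac1{\eta\delta}$, rounded up, for a large constant $C'$. Lemma~\ref{lem:groups} then holds with probability at least $1-\delta/2$, and there are $K=O(\eta^{-1}\ln\frac1\eta)$ groups. Given the first two batches, the group types $x_I$ are independent, are continuously distributed, and lie in $[-2,1]$. So \eqref{eq:N} holds with $\delta/2$ in place of $\delta$, and Theorem~\ref{thm:grid} applies with probability at least $1-\delta/2$. Assume both events.

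We record three consequences of the properties of $\sigma_I$.
\begin{itemize}
\item Bidder $j$ bids at least $\min\{w_j,\rho\}$ and at most $\max\{0,w_j\}\le\theta_j$. In particular, nobody overbids, and all utilities are nonnegative.
\item A bidder with $w_j\le\rho$ bids at most $\rho$.
\item The highest bid in group $I$ is $\max\{0,\rho+\sigma_I(x_I)\}$.
\end{itemize}

\paragraph{Regret of each type.} Fix a bidder $i\in I$, her value $\theta$, and her seed. Let $x=w_i-\rho$ and $\sigma=\sigma_I(x)$, and let $G=\mathbf 1_{\{\sigma>0\}}(x-\sigma)\underline W_I(\sigma)\ge0$.

If $\sigma>0$, she bids $\rho+\sigma>\rho$. She wins whenever every other group $I'$ has $\sigma_{I'}(x_{I'})<\sigma$ and no groupmate has a perturbed value above $\rho$. By Part 3 of Lemma~\ref{lem:groups}, this has probability at least $\underline W_I(\sigma)-2\eta$. Her profit from winning is at least $x-\sigma\in[0,1]$, so her utility is at least $G-2\eta$. If $\sigma\le0$, then $G=0$ and the same bound holds.

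A deviation $b\ge\rho$ wins with probability at most $\overline W_I(b-\rho)$. Since $\theta-b\le x-(b-\rho)+\gamma$, inequality \eqref{eq:guarantee} shows that it earns at most $G+6\eta+\gamma$. A deviation $b<\rho$ is possible only if $\rho>0$, and it wins only if every opponent has $w_j<\rho$. By Part 1 of Lemma~\ref{lem:groups}, it earns at most $2\eta$. Her regret is therefore at most $8\eta+\gamma\le9\eta\le\epsilon$.

\paragraph{Total regret.} By Part 2 of Lemma~\ref{lem:groups}, the outcomes with $w_i>\rho$ contribute at most $9\eta L$ in total. Suppose that $w_i\le\rho$. A deviation $b\ge w_i$ earns at most $\gamma$. A deviation $0\le b<w_i$ is possible only if $\rho>0$, and it loses to every opponent with $w_j\ge w_i$. So her regret is at most
\[
\gamma+\mathbf 1_{\{\rho>0\}}\Pr\big[w_j<w_i\ \ \forall j\ne i\ \big|\ w_i\big].
\]
The events that bidder $i$ has the strictly highest perturbed value are disjoint across $i$. These outcomes therefore contribute at most $n\gamma+\mathbf 1_{\{\rho>0\}}\Pr[\max_jw_j\le\rho]\le3\eta$. The total regret is at most $(9L+3)\eta=O(\epsilon\log\frac1\epsilon)$.

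\paragraph{Running time.} The cutoff and the groups are computed by sorting and counting. Algorithm~\ref{alg:grid} runs the recursion $O(M)$ times, where $M=2N/\eta^2$. Each run makes $O(KM)$ evaluations of piecewise linear functions with $O(N)$ pieces.
\end{proof}

\section{Proof of the lower bound (Section~\ref{sec:lower})}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Under the distribution $\mathcal D_p$, bidders $1$ and $2$ each have value $1$ with probability $p$ and value $0$ otherwise. All other bidders have value $0$. Let $\Delta=3\cdot10^4\epsilon$, $p=1/2$, and $p'=1/2+\Delta$. We claim that no non-overbidding profile gives every bidder expected regret at most $\epsilon$ under both $\mathcal D_p$ and $\mathcal D_{p'}$.

Suppose that one does. Bidders with value $0$ bid $0$. For $\{i,j\}=\{1,2\}$, let $B_i$ be bidder $i$'s random bid at value $1$. Let $q_i(b)$ be the probability that she wins with bid $b$, given that bidder $j$ has value $1$. For $t\in\{p,p'\}$ and $b\in[0,1]$, define
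\[
u_{i,t}(b)=(1-b)\big(1-t+t\,q_i(b)\big),\qquad u^*_{i,t}=\sup_{b\in[0,1]}u_{i,t}(b).
\]
For $b>0$, $u_{i,t}(b)$ is her utility under $\mathcal D_t$ at value $1$. For $b=0$, it is an upper bound on that utility. Since $q_i(0)\le q_i(b)$ for all $b>0$, the number $u^*_{i,t}$ is the supremum of her true utility. Because $t\ge1/2$, the regret assumption gives $\E[u^*_{i,t}-u_{i,t}(B_i)]\le2\epsilon$, and the quantity inside the expectation is nonnegative.

The key identity is $p'u_{i,p}(b)-p\,u_{i,p'}(b)=\Delta(1-b)$. With $a_i=(p'u^*_{i,p}-p\,u^*_{i,p'})/\Delta$, it yields
\begin{equation}\label{eq:concentrated}
\E\,|1-B_i-a_i|\le2\epsilon(p+p')/\Delta\le10^{-4}.
\end{equation}

From now on we work under $\mathcal D_p$. We have $u^*_{i,p}\ge1/2$, and bidder $i$'s expected utility at value $1$ is at least $u^*_{i,p}-2\epsilon$ and at most $\E[1-B_i]$. So $0.49\le a_i\le1+10^{-4}$. By Markov's inequality, $B_j\le1.01-a_j$ with probability at least $0.99$. Bidding just above $1.01-a_j$ shows that
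\[
u^*_{i,p}\ge0.99\,(a_j-0.01)\ge a_j-0.02 .
\]
Let $\pi_i$ be the probability that bidder $i$ wins, given that her value is $1$. By \eqref{eq:concentrated}, her expected utility at value $1$ is at most $a_i\pi_i+10^{-4}$. Hence $a_j-0.02-2\epsilon\le a_i\pi_i+10^{-4}$. Adding this inequality for $i=1$ and $i=2$ gives
\[
a_1(1-\pi_1)+a_2(1-\pi_2)<0.05 .
\]
On the other hand, at most one bidder wins when both have value $1$, so $\pi_1+\pi_2\le3/2$. The left-hand side is therefore at least $0.49/2$. This contradiction proves the claim.

By the claim, the algorithm's output distinguishes $\mathcal D_p$ from $\mathcal D_{p'}$ with error probability at most $\delta$ under each. The divergence of one sample is $\mathrm{KL}(\mathcal D_p\,\|\,\mathcal D_{p'})=-\ln(1-4\Delta^2)\le6\Delta^2$. Lemma~\ref{lem:bh} gives $2\delta\ge\frac12e^{-6N\Delta^2}$, so
\[
N\ge\frac{\ln(1/(4\delta))}{6\Delta^2}=\Omega\Big(\frac1{\epsilon^2}\log\frac1\delta\Big).\qedhere
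\]
\end{proof}

\end{document}
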